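\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\sh}{\mathrm{sh}}
\newcommand{\esh}{\mathrm{esh}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ybox}{{\boxtimes}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{An exchange rule for the monodromy of Schubert curves,\\ and three conjectures in type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a single rule computes the monodromy of real Schubert curves in both the Grassmannian and the maximal orthogonal Grassmannian. An empty box visits the entries of a standardized Littlewood--Richardson tableau in increasing order, and trades places with an entry whenever the result is still ballot. The rule has no phases or exceptional moves, and its proof reduces to the five partial orders on three squares.

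We then settle the three conjectures of Gillespie, Levinson and Purbhoo on type B Schubert curves. Their switching algorithm takes exactly as many steps as promotion of the rectified tableau. The genus of a type B Schubert curve is unbounded, even among smooth irreducible curves. Their orbit-by-orbit inequality is false as stated.
\end{abstract}

\section{Introduction}

Each point $p\in\PP^1$ determines a flag in the space of polynomials of bounded degree, by order of vanishing at $p$. A \emph{Schubert curve} is an intersection of Schubert varieties for such flags, taken at distinct real points, whose codimensions leave exactly one dimension. We consider the curves
\[
S(\alpha,\beta,\gamma)=\Omega_\alpha(0)\cap\Omega_\beta(1)\cap\Omega_\gamma(\infty),
\]
either in a Grassmannian (\emph{type A}), where $\alpha,\beta,\gamma$ are partitions, or in $\OG(n,\CC^{2n+1})$ (\emph{type B}), where they are strict partitions.

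The reality theorems of Mukhin, Tarasov and Varchenko \cite{MTV} and Purbhoo \cite{P} give these curves an unusual real structure. Levinson \cite{L} in type A, and Gillespie, Levinson and Purbhoo \cite{GLP} in type B, proved that $S(\mathbb R)$ covers the circle $\mathbb{RP}^1$. The fiber is the set $\LR(\alpha,\ybox,\beta,\gamma)$ of fillings of $\gamma^c/\alpha$ by a box $\ybox$ at an inner corner and a Littlewood--Richardson tableau of content $\beta$. The monodromy is $\omega=\sh\circ\esh$. Here $\sh$ is a jeu de taquin slide, and \emph{evacuation-shuffling} $\esh$ is defined by rectifying, promoting and unrectifying.

Algorithms for $\esh$ that avoid rectification were found in \cite{GL} for type A and in \cite{GLP} for type B. Their non-adjacent steps produce the genomic tableaux of Pechenik and Yong \cite{PY}, and so tie the real curve to its K-theory class. Brown and Moran \cite{BM} extended the algorithms from a single box to an arbitrary inner tableau, and \cite{dC} treats certain $d$-complete posets. The algorithms of \cite{GL,GLP} run in phases with different rules. The proof in type B is especially involved, and it does not determine how many steps the algorithm takes. That number is the subject of one of the three conjectures closing \cite{GLP}.

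\subsection{Main results}

Our first result describes $\esh$ in both types at once. The \emph{height} of the square in row $r$ and column $c$ is $r+c-2$.

\begin{thm}\label{thm:main}
Let $T\in\LR(\alpha,\ybox,\beta,\gamma)$, in type A or B, and standardize its entries to $1,\dots,m$.
\begin{enumerate}
\item The tableau $\esh(T)$ is obtained as follows. For $i=1,\dots,m$ in turn, exchange $\ybox$ with $i$ if the resulting reading word, without $\ybox$, is the standardization of a ballot word of content $\beta$. Otherwise do nothing.
\item Let $\lambda$ be the rectification shape of $T$, with $\ybox$ counted as its smallest entry. The number of exchanges is the height of the square $\lambda/\beta$.
\end{enumerate}
\end{thm}

We show that in type B the exchanges are exactly the steps of the switching algorithm of \cite{GLP}. This proves \cite[Conjecture 7.3]{GLP}.

\begin{thm}\label{thm:steps}
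The switching algorithm takes as many steps on $T$ as promotion takes on the rectification of $T$. If its second phase begins at index $s$, this number is $2s+\beta_s-2$.
\end{thm}

The formula displayed in the conjecture is $2s+\beta_s-1$, which counts the squares of the promotion path rather than its steps. The type A analog was known \cite{GL}, but \cite[Section 4.2]{GLP} shows that the decomposition behind it has no shifted counterpart.

Our next result proves \cite[Conjecture 7.2]{GLP}, which asks for unbounded arithmetic genus, in a stronger form.

\begin{thm}\label{thm:genus}
Let $r\ge3$, $\alpha=\gamma=(2r-1,2r-3,\dots,1)$ and $\beta=(r-1)$. Then $S(\alpha,\beta,\gamma)\subset\OG(2r,\CC^{4r+1})$ is isomorphic to a smooth complete intersection of $r-1$ quadrics in $\PP^r$. In particular, it is smooth and irreducible of genus $1+2^{r-2}(r-3)$.
\end{thm}

Finally, \cite[Conjecture 7.1]{GLP} predicts that each orbit $\mathcal O$ of $\omega$ traverses at least $|\mathcal O|-1$ genomic tableaux in each of two directions.

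\begin{thm}\label{thm:orbit}
For $\alpha=(5,3,2)$, $\beta=(3)$ and $\gamma=(5,2)$ in $\OG(6,\CC^{13})$, there is an orbit of size $4$ that traverses only two genomic tableaux in standardization order.
\end{thm}

We do not settle Levinson's question of whether every Schubert curve is smooth, and we do not treat the exceptional minuscule varieties; see Section~\ref{sec:questions}.

\subsection{Outline}

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:chains} we characterize ballotness by forbidden chains, in a form that tolerates a hole and repeated entries. Section~\ref{sec:exchange} proves Theorem~\ref{thm:main}. Section~\ref{sec:K} relates exchanges to K-theory and proves Theorems~\ref{thm:steps} and~\ref{thm:orbit}. Section~\ref{sec:genus}, which can be read independently, proves Theorem~\ref{thm:genus}.

\section{Combinatorial notation and background}\label{sec:background}

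Let $\Lambda=\{(r,c):r,c\ge1\}$ in type A and $\Lambda=\{(r,c):1\le r\le c\}$ in type B. We order $\Lambda$ componentwise, number the rows downward, and put $\hgt(r,c)=r+c-2$. Two squares are \textbf{adjacent} if one covers the other. A \textbf{straight shape} is a finite order ideal, and a \textbf{skew shape} is a difference of two nested ideals. A skew shape contains every square of $\Lambda$ lying between two of its own squares.

Fix a straight shape $\beta$ of size $m$. Let $R$ be the standard tableau that fills $\beta$ with $1,\dots,m$ row by row. The \textbf{block} $B_a$ is the set of entries in row $a$ of $R$. Rectification does not depend on the order of slides (see \cite{Sa,W} for type B). Standardization identifies Littlewood--Richardson tableaux of content $\beta$ with standard tableaux that rectify to $R$. Reading words of Littlewood--Richardson tableaux are called \textbf{ballot}.

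A \textbf{filling} of a skew shape assigns labels from $\{1,\dots,m\}$ to all of its squares except at most one, the \textbf{hole}. We require that whenever $u<v$ are both labeled, $u$ has the strictly smaller label. Labels may repeat on incomparable squares. The \textbf{row word} reads the rows from bottom to top, each from left to right. The \textbf{column word} reads the columns from left to right, each from bottom to top. Both omit the hole.

We often regard a hole as an extra symbol in a totally ordered alphabet. In a standard tableau, two consecutive symbols occupy squares that are adjacent or incomparable. To \textbf{slide} one past the other means to reverse their order in the alphabet, exchanging their squares if these are adjacent and leaving them in place otherwise. A jeu de taquin slide is a succession of these moves.

The definition of $\esh$ in \cite{L,GLP} can be stated recursively. If $\alpha=\varnothing$, slide $\ybox$ past $1,\dots,m$. Otherwise, slide $T$ into a corner of $\alpha$, treating $\ybox$ as its smallest entry. This gives a tableau $\widetilde T$ and vacates a square $v$. Then $\esh(T)$ is the outward slide of $\esh(\widetilde T)$ into $v$, with $\ybox$ now treated as the largest entry.

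\section{Ballotness via forbidden chains}\label{sec:chains}

This section adapts two familiar ideas. Longest unimodal subwords govern shifted rectification (see \cite{W,Se}), and longest increasing subsequences are invariant under K-theoretic slides \cite{TY,CTY,BS}. We need a version for fillings with a hole, so we give a complete proof.

\begin{definition}
A \textbf{chain} in a filling is a sequence of squares $u_1,\dots,u_\ell$ with strictly increasing labels, in which each step $u_k\to u_{k+1}$ is marked $E$ or $S$. An $E$-step must strictly increase the column, and an $S$-step must strictly increase the row. The \textbf{length} of the chain is $\ell$.

A \textbf{run} is a chain marked $E\cdots E$ in type A, or $S\cdots SE\cdots E$ in type B, where either part may be empty. A \textbf{break} is a chain marked $S$ in type A, or $ES$ in type B.

A filling is \textbf{admissible} if, for every row $a$ of $\beta$, it has no break with labels in $B_a$, and no run of length $\beta_a+1$ with labels in $B_a\cup B_{a+1}$.
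\end{definition}

\begin{lemma}\label{lem:straighten}
Suppose a filling has a run of length $\ell$ with labels in an interval $I$. Then it has such a run in which no $E$-step increases the row. It also has such a run in which no $S$-step increases the column. The same holds for breaks.
\end{lemma}

\begin{proof}
Call an $E$-step \emph{bad} if it increases the row. Among chains with the given marking and labels in $I$, choose one of least total height. Suppose $u_k=(r,c)\to u_{k+1}$ is bad. Each of the squares $w=(r,c+1)$ and $w=(r+1,c+1)$ satisfies $u_k<w\le u_{k+1}$. If $w$ were labeled and different from $u_{k+1}$, it could replace $u_{k+1}$ in the chain, lowering the height. So $(r,c+1)$ is the hole and $u_{k+1}=(r+1,c+1)$. In particular, no other step is bad.

Let $u_j,\dots,u_k$ be the maximal stretch of the chain that ends at $u_k$ and lies in row $r$. Suppose the square below $u_j$ is in $\Lambda$, and move each of $u_j,\dots,u_k$ down one row. The new squares lie between the old ones and $u_{k+1}$, so their labels are in $I$ and increase along the chain. If the step into $u_j$ is an $E$-step, it starts in a row of index greater than $r$, so it does not become bad. We obtain a chain with the same marking and no bad step. In type A this finishes the argument, for any marking.

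In type B it remains to treat $u_j=(r,r)$. Consider a run. An $E$-step into $u_j$ would be bad, so the steps before $u_j$ are marked $S$, and those after it are marked $E$. Move $u_{j+1},\dots,u_k$ down one row and mark the step out of $u_j$ by $S$. This gives a run with no bad step. Now consider a break. It is $(r,r),(r+1,r+1),u_3$ with $u_3\ge(r+2,r+2)$, and we replace it by $(r+1,r+1),(r+1,r+2),u_3$.

For the assertion about $S$-steps, apply $(r,c)\mapsto(N-c,N-r)$ for large $N$ and reverse the order of the labels. This reverses markings and interchanges $E$ with $S$. In type B it preserves runs and breaks, and in type A we have treated all markings.
\end{proof}

\begin{corollary}\label{cor:slide}
Admissibility depends only on the row word of a filling. If two fillings differ by exchanging the hole with an adjacent label, then both or neither are admissible.
\end{corollary}

\begin{proof}
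Let $u$ have a smaller label than $v$. Then $u\to v$ can be marked $S$ exactly when $v$ precedes $u$ in the row word. It is an $E$-step that does not increase the row exactly when $v$ follows $u$. By Lemma~\ref{lem:straighten}, the row word determines admissibility. In the same way, so does the column word. A horizontal exchange preserves the first word, and a vertical exchange preserves the second.
\end{proof}

\begin{proposition}\label{prop:ballot}
A standard tableau with entries $1,\dots,m$ is admissible if and only if it rectifies to $R$. A filling using each label once is admissible if and only if its row word is the standardization of a ballot word of content $\beta$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:slide}, the first statement reduces to straight shapes. The tableau $R$ has no break within a block. A run in rows $a$ and $a+1$ of $R$ either has only $E$-steps, and so occupies distinct columns, or has all squares but its first in row $a+1$. The second case occurs only in type B, where $1+\beta_{a+1}\le\beta_a$. So $R$ is admissible.

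Conversely, suppose an admissible straight tableau agrees with $R$ on $B_1,\dots,B_a$. A label of $B_{a+1}$ in one of the first $a$ rows would extend row $a$ to a run of length $\beta_a+1$. So $B_{a+1}$ fills a translated straight shape beginning in row $a+1$. Having no break, this shape is a single row. By induction the tableau is $R$.

For the second statement, write the row word along an antichain and apply Corollary~\ref{cor:slide}.
\end{proof}

A \textbf{double} with repeated label $i$ is a filling with no hole that uses $i$ twice and every other label once. Erasing either copy of $i$ gives one of its two \textbf{resolutions}. A chain uses at most one copy of $i$, which proves the following.

\begin{lemma}\label{lem:double}
A double is admissible if and only if both of its resolutions are admissible.\qed
\end{lemma}

\section{Evacuation-shuffling via exchanges}\label{sec:exchange}

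\subsection{The exchange algorithm}

For $0\le i\le m$, let $L_i$ be the set of admissible fillings of $\gamma^c/\alpha$, with hole $\ybox$, that are standard for the order
\[
1<\dots<i<\ybox<i+1<\dots<m.
\]
Thus $L_0=\LR(\alpha,\ybox,\beta,\gamma)$. By Corollary~\ref{cor:slide}, sliding $\ybox$ past $i$ is a bijection $s_i:L_{i-1}\to L_i$, and $\sh=(s_m\cdots s_1)^{-1}$.

\begin{definition}
For $P\in L_{i-1}$, let $e_i(P)$ be the result of exchanging $\ybox$ and $i$ if that result is admissible, and let $e_i(P)=P$ otherwise.
\end{definition}

If $\ybox$ and $i$ are adjacent, the exchange always takes place. If they are incomparable, both outcomes are standard for the new order. So $e_i$ maps $L_{i-1}$ to $L_i$. By Proposition~\ref{prop:ballot}, the procedure in Theorem~\ref{thm:main} is $e_m\cdots e_1$.

\begin{example}\label{ex:shape}
In type B, take $\beta=(3)$ and $\gamma^c/\alpha=(6,4,3,1)/(5,3,2)$. In reading order its squares are $(4,4)$, $(3,5)$, $(2,5)$, $(1,6)$, and only the middle two are adjacent. The inadmissible row words are $132$ and $312$. Starting from $2\,1\,\ybox\,3$, every label is exchanged:
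\[
2\,1\,\ybox\,3\ \to\ 2\,\ybox\,1\,3\ \to\ \ybox\,2\,1\,3\ \to\ 3\,2\,1\,\ybox .
\]
Starting from $2\,3\,\ybox\,1$, the label $2$ is skipped, and we get $2\,3\,\ybox\,1\to2\,3\,1\,\ybox\to2\,\ybox\,1\,3$.
\end{example}

\subsection{Tableaux with two holes}

To compare the algorithm before and after a slide, we follow $\ybox$ and the hole of the slide together.

A \textbf{state} of level $i$ is a standard skew tableau for the order
\[
1<\dots<i<h_1<h_2<i+1<\dots<m,
\]
where $h_1$ and $h_2$ are holes. Let $X^{\rm in}$ be the filling obtained from a state $X$ by sliding $h_1$ past $i,\dots,1$ and deleting its square. Let $X^{\rm out}$ be obtained by sliding $h_2$ past $i+1,\dots,m$ and deleting its square. These two operations commute. By Corollary~\ref{cor:slide}, $X^{\rm in}$ is therefore admissible if and only if $X^{\rm out}$ is. In that case we call $X$ \textbf{admissible}.

The order of the two holes can matter. Let $X^*$ be obtained by interchanging $h_1$ and $h_2$ if their squares are incomparable, and let $X^*=X$ otherwise. An admissible state $X$ is \textbf{locked} if $X^*$ is not admissible. For admissible $X$, put
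\[
\rho(X)=\begin{cases}X&\text{if $X$ is locked,}\\ X^*&\text{otherwise,}\end{cases}
\qquad
\delta(X)=\begin{cases}1+\hgt(h_1)-\hgt(h_2)&\text{if $X$ is locked,}\\ 0&\text{otherwise.}\end{cases}
\]
A state of level $0$ or $m$ is never locked, since one of $X^{\rm in}$, $X^{\rm out}$ is formed without moving any label.

We define two maps from admissible states of level $i-1$ to admissible states of level $i$.
\begin{itemize}
\item The map $f$ exchanges $h_2$ with $i$ and then slides $h_1$ past $i$.
\item The map $g$ slides $h_2$ past $i$ and then exchanges $h_1$ with $i$.
\end{itemize}
In each case the exchange is omitted if the resulting state would not be admissible. By construction,
\begin{equation}\label{eq:fg}
f(X)^{\rm in}=e_i(X^{\rm in}),\qquad g(X)^{\rm out}=e_i(X^{\rm out}).
\end{equation}
Let $\epsilon_f(X),\epsilon_g(X)\in\{0,1\}$ record whether the exchange is made.

\begin{proposition}\label{prop:local}
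For every admissible state $X$ of level $i-1$,
\[
g(\rho X)=\rho(fX)\qquad\text{and}\qquad \epsilon_g(\rho X)-\epsilon_f(X)=\delta(fX)-\delta(X).
\]
\end{proposition}

\subsection{Proof of the exchange algorithm and its properties}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
No label other than $i$ moves. The squares of $h_1,h_2,i$ form a skew shape $\kappa$. We write $[p,q\,|\,z]$ for the state of level $i-1$, and $[z\,|\,p,q]$ for the state of level $i$, with $h_1$ in $p$, $h_2$ in $q$ and $i$ in $z$. We use two observations.

\smallskip\noindent
(a) \emph{Sliding first $h_2$ and then $h_1$ past $i$ does not affect whether a state is admissible.} Indeed, it changes $X^{\rm in}$ by sliding the hole past $i$.

\smallskip\noindent
(b) Let $\kappa=\{u,v,w\}$ with $u,v$ incomparable, and let $F_{uv}$ be the filling with $i$ in both $u$ and $v$ and a hole in $w$. \emph{If $w$ is minimal in $\kappa$, then $F_{uv}$ is admissible if and only if $[w,u\,|\,v]$ and $[w,v\,|\,u]$ both are. If $w$ is maximal, then $F_{uv}$ is admissible if and only if $[u\,|\,v,w]$ and $[v\,|\,u,w]$ both are.} To see this, slide the hole of $F_{uv}$ inward in the first case and outward in the second. The result is a double, and its resolutions are the fillings that define admissibility of the two states. Now apply Corollary~\ref{cor:slide} and Lemma~\ref{lem:double}.

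\smallskip
There are five possibilities for the poset $\kappa$.

\smallskip\noindent
\textbf{Case 1: a chain.} There is one state at each level, it is not locked, and both maps make an exchange.

\smallskip\noindent
\textbf{Case 2: $a<b$ and $a<c$, with $b,c$ incomparable.} We may take $X=[a,b\,|\,c]$. Then $\rho X=X$ and $\delta(X)=0$. The map $g$ makes an exchange and gives $[a\,|\,c,b]$.

If $[a\,|\,b,c]$ is admissible, $f$ reaches it by an exchange. It is not locked, and $\rho$ sends it to $[a\,|\,c,b]$. Otherwise $f$ makes no exchange and gives $[a\,|\,c,b]$. This state is locked, with $\delta=1$ because $\hgt(b)=\hgt(c)$.

\smallskip\noindent
\textbf{Case 3: $a<c$ and $b<c$, with $a,b$ incomparable.} We may take $X=[a,b\,|\,c]$. The map $f$ makes an exchange and gives $[b\,|\,a,c]$, which is fixed by $\rho$ and has $\delta=0$.

If $X$ is not locked, $g$ takes $[b,a\,|\,c]$ to $[b\,|\,a,c]$ by an exchange. If $X$ is locked, then $\delta(X)=1$. An exchange in $g(X)$ would give $[a\,|\,b,c]$, which is inadmissible by (a) applied to $X^*$. So $g(X)=[b\,|\,a,c]$ with no exchange.

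\smallskip\noindent
\textbf{Case 4: $a<b$, with $x$ incomparable to both.} The states of level $i-1$, and their images under the slides in (a), are
\[
A_0=[a,b\,|\,x]\mapsto A=[x\,|\,a,b],\quad
B_0=[a,x\,|\,b]\mapsto B=[a\,|\,b,x],\quad
C_0=[x,a\,|\,b]\mapsto C=[a\,|\,x,b].
\]
When the exchange is omitted, $f$ and $g$ act by these slides. When it is made, they act by
\[
f:\ A_0\mapsto B,\ \ B_0\mapsto A,\ \ C_0\mapsto C,\qquad\quad
g:\ A_0\mapsto C,\ \ B_0\mapsto B,\ \ C_0\mapsto A .
\]
The operation $*$ fixes $A_0$ and $A$, and interchanges $B_0$ with $C_0$ and $B$ with $C$. It therefore carries the description of $f$ to that of $g$. If both or neither of $B,C$ are admissible, no state is locked and the proposition follows.

Suppose exactly one of $B,C$ is admissible. The fillings $F_{bx}$ and $F_{ax}$ differ by an adjacent exchange. By (a), (b) and Corollary~\ref{cor:slide}, the states $A,B$ are both admissible if and only if $A,C$ are. So $A$ is inadmissible, and $X$ and $fX$ are locked. If $X=B_0$, both maps give $B$, only $g$ makes an exchange, and $\hgt(h_1)$ increases by one. If $X=C_0$, both maps give $C$, only $f$ makes an exchange, and $\hgt(h_2)$ increases by one.

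\smallskip\noindent
\textbf{Case 5: an antichain.} Let $X=[p,q\,|\,z]$. Slides move nothing, and each square is both minimal and maximal. By (a) and (b), $f$ makes an exchange exactly when $F_{qz}$ is admissible.

If it is, then $[z\,|\,q,p]$ and $[q\,|\,z,p]$ are admissible by (b). So neither $X$ nor $fX=[q\,|\,p,z]$ is locked, and $g$ takes $X^*$ to $[q\,|\,z,p]=\rho(fX)$ by an exchange.

If it is not, it suffices to show that $g$ makes no exchange on $\rho X$. When $X$ is not locked, $[z\,|\,q,p]$ is admissible, so $[q\,|\,z,p]$ is not, as required. When $X$ is locked, an exchange would make both $[p\,|\,z,q]$ and $[z\,|\,p,q]$ admissible. By (b), $F_{pz}$ and then $[q,p\,|\,z]=X^*$ would be admissible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|\alpha|$. If $\alpha=\varnothing$, then $L_m$ has one element, namely $R$ with $\ybox$ in $\lambda/\beta$. Hence each $L_i$ has one element. A non-adjacent exchange would produce two, so none occurs and $e_i=s_i$. The box moves by adjacent steps from $(1,1)$ to $\lambda/\beta$, which proves both statements.

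Otherwise, slide $T$ into a corner $u$ of $\alpha$, obtaining $\widetilde T$ and vacating $v$. Let $X_i$ and $Y_i$ be the unique states of level $i$, on the shape $\{u\}\cup\gamma^c/\alpha$, with
\[
X_i^{\rm in}=e_i\cdots e_1(T),\qquad Y_i^{\rm out}=e_i\cdots e_1(\widetilde T).
\]
They are obtained by sliding $h_1$ outward from $u$, and $h_2$ inward from $v$, respectively. By \eqref{eq:fg}, $X_i=f(X_{i-1})$ and $Y_i=g(Y_{i-1})$.

The slide defining $\widetilde T$ begins by sliding the new hole past $\ybox$, so $Y_0=X_0^*=\rho(X_0)$. Proposition~\ref{prop:local} gives $Y_i=\rho(X_i)$ for all $i$, and in particular $Y_m=X_m^*$. This says that sliding $e_m\cdots e_1(T)$ into $u$, with $\ybox$ as its largest entry, gives $e_m\cdots e_1(\widetilde T)$ and vacates $v$. Statement (1) follows from the induction hypothesis and the definition of $\esh$.

Summing the second identity of Proposition~\ref{prop:local} shows that the numbers of exchanges for $\widetilde T$ and $T$ differ by $\delta(X_m)-\delta(X_0)=0$. This proves (2).
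\end{proof}

\section{Connection to K-theory and the switching algorithm}\label{sec:K}

\subsection{Exchanges and genomic tableaux}

Let $\K=\K(\gamma^c/\alpha;\beta)$ be the set of ballot genomic tableaux \cite{PY}, so that $\chi(\mathcal O_S)=|L_0|-|\K|$ \cite{GL,GLP}. In our setting, such a tableau is a semistandard tableau with two marked squares, the \emph{repeated gene}. These squares are non-adjacent, are consecutive in standardization order, and carry the same number. Deleting either one leaves a ballot word of content $\beta$. In type B, each $a'$ must also be preceded in the row word by an $a$, where the other square of its own gene does not count.

The next statement is a special case of the K-standardization of \cite{PY}.

\begin{lemma}\label{lem:genomic}
Standardizing, with one label shared by the repeated gene, is a bijection from $\K$ to the set of admissible doubles of shape $\gamma^c/\alpha$.
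\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ballot} and Lemma~\ref{lem:double}, the two ballot conditions amount to admissibility. To invert the map, replace the labels in $B_a$ by $a$. In type B, the conditions above force us to prime a square exactly when a larger label of its block precedes it in the row word. Since there are no breaks, the labels of a block weakly increase along the row word in type A. In type B, each is weakly smaller or weakly larger than all earlier labels of its block. In both cases the standardization order of the new tableau refines the order of the labels, so the new tableau lies in $\K$.
\end{proof}

\begin{corollary}
The monodromy $\omega$ is a product of $m$ involutions whose $2$-cycles, taken together, are in bijection with $\K$.
\end{corollary}

\begin{proof}
The map $s_i^{-1}e_i$ interchanges the two resolutions of each admissible double with repeated label $i$, and fixes the rest of $L_{i-1}$. Transport it by $s_{i-1}\cdots s_1$ to an involution $\tau_i$ of $L_0$. Theorem~\ref{thm:main} gives $\omega=\tau_m\cdots\tau_1$.
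\end{proof}

This recovers at once the known facts \cite{L,GL,GLP} that the number of components of $S(\mathbb R)$ is at least $\chi(\mathcal O_S)$ and has the same parity.

\subsection{The number of steps}

We recall the type B algorithm of \cite[Theorem 5.5]{GLP}. It acts on the row word of a semistandard tableau in the letters $1'<1<2'<2<\cdots$. The leftmost $a$ or $a'$ is initially unprimed; priming it does not affect standardization.

A \emph{switch} exchanges $\ybox$ with the nearest copy of a given letter on one side. It is \emph{valid} if the word remains ballot. As in \cite[Examples 5.6 and 6.5]{GLP}, a valid switch with an $a'$ on the right or an $a$ on the left is a \emph{hop}, and the other valid switches are \emph{inverse hops}.

There is one round for each $a=1,\dots,\ell(\beta)$. In Phase 1, a round consists of a hop across $a'$ and then a hop across $a$. Phase 2 begins at the first index $s$ with no $s'$ to the right of $\ybox$; possibly $s=\ell(\beta)+1$ and $\beta_s=0$. A round of Phase 2 starts with (a) below if some $a$ or $a'$ lies to the left of $\ybox$ and the last move of $\ybox$, if any, was leftward. Otherwise it starts with (b). Patterns refer to the subword in $a',a,(a+1)',a+1$, and a star denotes any number of copies.
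\begin{itemize}
\item[(a)] Prime the leftmost $a$ and make all possible inverse hops across $a'$. If $\ybox$ now precedes every $a$ and $a'$, go to (b). If not, end the round, first hopping across $a$ if the pattern $a(a+1)^*\ybox$ occurs.
\item[(b)] Make all possible inverse hops across $a$. Then hop across $(a+1)'$ if the pattern $\ybox(a')^*(a+1)'$ occurs.
\end{itemize}

We use three results of \cite{GLP}. The output is $\esh(T)$ (Theorem 5.5). After every step the tableau without $\ybox$ is semistandard and ballot (Theorem 5.7). Finally, a non-adjacent step \emph{traverses} the genomic tableau whose repeated gene occupies the two switched squares, and as $T$ ranges over $L_0$, every element of $\K$ is traversed exactly twice (Theorem 6.4).

\begin{proposition}\label{prop:same}
After standardization, the steps of the switching algorithm are exactly the exchanges made by $e_1,\dots,e_m$.
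\end{proposition}

\begin{proof}
A switch moves a letter past no copy of itself, so every entry keeps its standardized label. The labels switched strictly increase. Indeed, the letters are treated in increasing order, each by a single hop or by inverse hops, and inverse hops proceed in standardization order.

Suppose the tableau lies in $L_k$ and the next switch involves the label $k'>k$. No label strictly between $k$ and $k'$ covers $\ybox$, since the switch would then violate semistandardness. So the tableau lies in each of $L_k,\dots,L_{k'-1}$. After the switch it lies in $L_{k'}$, by Proposition~\ref{prop:ballot}. After the last switch, $\ybox$ is at an outer corner. Thus each $T$ determines a sequence $P_i\in L_i$, $0\le i\le m$, in which $P_i$ either equals $P_{i-1}$ or is obtained from it by exchanging $\ybox$ with $i$.

We prove $P_i=e_i(P_{i-1})$ for all $T$, by induction on $i$. Adjacent exchanges are forced, and inadmissible ones never occur. It remains to show that every admissible non-adjacent exchange is made. The maps $e_j$ are bijections, so by induction each element of $L_{i-1}$ occurs as $P_{i-1}$ for exactly one $T$. An admissible double with repeated label $i$ can only be traversed by exchanging $\ybox$ with $i$ in one of its two resolutions. By Lemma~\ref{lem:genomic} it is traversed twice, so the exchange is made in both.
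\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
By Proposition~\ref{prop:same} and Theorem~\ref{thm:main}, the number of steps is $\hgt(\lambda/\beta)$, which is the number of steps in the promotion path. The index $s$ is unchanged by slides, and for a rectified tableau it is the row in which that path ends \cite[Lemma 4.1, Theorem 4.2 and Section 5.5.1]{GLP}. So $\lambda/\beta$ is the square $(s,s+\beta_s)$, of height $2s+\beta_s-2$.
\end{proof}

For instance, \cite[Example 5.6]{GLP} has $s=2$ and $\beta_2=7$, and takes nine steps.

\subsection{The orbit-by-orbit inequality}

An inverse hop across the leftmost $a$ or $a'$ is \emph{exceptional} if that letter is primed and no $a$ lies between it and $\ybox$. According to \cite[Section 6.1]{GLP}, hops and exceptional steps traverse genomic tableaux in \emph{reverse standardization order}. The remaining inverse hops traverse them in \emph{standardization order}.

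\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
The shape is that of Example~\ref{ex:shape}. Below we mark each step as adjacent (adj), exceptional (exc), a hop, or an ordinary inverse hop (inv). The four computations of $\esh$ are
\begin{align*}
T_1&=1\,1'\,\ybox\,1
&&\xrightarrow{\rm adj}\ 1'\,\ybox\,1'\,1\ \xrightarrow{\rm exc}\ \ybox\,1'\,1'\,1\ \xrightarrow{\rm inv}\ 1\,1'\,1'\,\ybox,\\
T_2&=1\,1'\,1'\,\ybox
&&\xrightarrow{\rm inv}\ 1'\,1'\,\ybox\,1'\ \xrightarrow{\rm adj}\ 1'\,\ybox\,1'\,1'\ \xrightarrow{\rm exc}\ \ybox\,1'\,1'\,1',\\
T_3&=\ybox\,1\,1'\,1'
&&\xrightarrow{\rm hop}\ 1'\,1\,\ybox\,1'\ \xrightarrow{\rm adj}\ 1'\,\ybox\,1\,1',\\
T_4&=1\,1\,\ybox\,1'
&&\xrightarrow{\rm hop}\ 1\,1\,1'\,\ybox\ \xrightarrow{\rm hop}\ 1\,\ybox\,1'\,1 .
\end{align*}
The slide $\sh$ moves nothing in the first two lines, and interchanges the middle two entries in the last two. After unpriming the leftmost letter, we find that $\omega$ cycles $T_1\mapsto T_2\mapsto T_3\mapsto T_4\mapsto T_1$. Only two steps are marked inv.
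\end{proof}

\begin{remark}
The example depends on the direction assigned to exceptional steps. This assignment is the one under which each genomic tableau is traversed once in each direction in \cite[Theorem 6.4]{GLP}. The orbit has seven non-adjacent steps in all, so it is consistent with the weaker bound of $2(|\mathcal O|-1)$ on their total number.
\end{remark}

\section{Geometry of high-genus Schubert curves}\label{sec:genus}

We now prove Theorem~\ref{thm:genus}. Reducing a Pieri intersection in $\OG$ to an intersection of quadrics is a method of Sottile \cite{So}, used in K-theory by Buch and Ravikumar \cite{BR}. Our task is to prove smoothness for osculating flags, to which Kleiman's transversality theorem does not apply.

\subsection{Equations for the curve}

Let $n=2r$. We identify $\CC^{2n+1}$ with $\CC[z]_{\le2n}$, where $\langle z^a,z^{2n-a}\rangle=(-1)^a/\binom{2n}{a}$ and all other pairings of monomials vanish. A subspace $U$ lies in $\Omega_\sigma(p)$ if, for each $i\le\ell(\sigma)$, it contains $i$ independent polynomials vanishing to order at least $n+\sigma_i$ at $p$. For $1\le j\le r$ put
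\[
E_j^+=\mathrm{span}(z^{n+2j-1},z^{n+2j}),\qquad E_j^-=\mathrm{span}(z^{n-2j+1},z^{n-2j}).
\]
Choose a line $U_j^+\subset E_j^+$ for each $j$, and let $U_j^-\subset E_j^-$ be its annihilator. Then $U=\bigoplus_j(U_j^+\oplus U_j^-)$ lies in $\Omega_\alpha(0)\cap\Omega_\gamma(\infty)$. This Richardson variety is irreducible of dimension $r$, so it is exactly the resulting copy of $(\PP^1)^r$.

The curve $S$ consists of those $U$ that meet $F=(z-1)^{n+r-1}\CC[z]_{\le r+1}$ nontrivially. By finite differences, the elements of $F$ are the polynomials
\[
f=\sum_{x=-n}^n(-1)^x\binom{2n}{n+x}\phi(x)z^{n+x},\qquad \phi\in\CC[x]_{\le r+1}.
\]
Let $f_j^\pm$ be the component of $f$ in $E_j^\pm$. Then $f$ lies in some $U$ as above exactly when $\phi(0)=0$ and $\langle f_j^+,f_j^-\rangle=0$ for all $j$. Write
\[
\phi(x)=x\psi(x),\qquad \Psi(x^2)=\psi(x)\psi(-x),\qquad N(X)=\prod_{k=1}^n(X-k^2),
\]
so that $\psi$ and $\Psi$ have degree at most $r$. Put $a_j=(2j-1)^2$ and $b_j=(2j)^2$. Since
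\[
N'(k^2)=(-1)^k\,\frac{(n-k)!\,(n+k)!}{2k^2},
\]
the equation $\langle f_j^+,f_j^-\rangle=0$ says that the residues of $\Psi/N$ at $a_j$ and $b_j$ sum to zero. So the conditions on $\psi$ read $\Psi\in\mathcal P$, where
\[
\mathcal P=\Big\{\Psi\in\CC[X]_{\le r}\ :\ \frac{\Psi}{N}=\sum_{j=1}^r\frac{c_j}{(X-a_j)(X-b_j)}\ \text{ for some }c\in\CC^r\Big\}.
\]

For a nonzero $\Psi\in\CC[X]_{\le r}$, let $m_p$ be its multiplicity at $p$, with $m_\infty=r-\deg\Psi$. Define
\[
d(\Psi)=\lceil m_0/2\rceil+\lceil m_\infty/2\rceil+\sum_{p\ne0,\infty}\lfloor m_p/2\rfloor .
\]

\begin{lemma}\label{lem:pencil}
The space $\mathcal P$ has dimension $2$ and no base point on $\PP^1$. Every nonzero $\Psi\in\mathcal P$ has $d(\Psi)\le1$.
\end{lemma}

\begin{proof}
Let $\mathrm{av}_j$ denote the average over $t\in[a_j,b_j]$, and put $\mu_c=\sum_jc_j\,\mathrm{av}_j$. The identity defining $\mathcal P$ is $\Psi(X)/N(X)=\mu_c\big((X-t)^{-2}\big)$. Expanding at infinity, we see that $\deg\Psi\le r$ exactly when $\mu_c(t^k)=0$ for $0\le k\le r-3$. Moreover $\deg\Psi<r$ exactly when also $\mu_c(t^{r-2})=0$.

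\emph{Real members.} If $c\ne0$ is real and $\deg\Psi\le r$, then $c$ has at least $r-2$ sign changes. Otherwise some polynomial of degree at most $r-3$ would have the sign of $c_j$ on $[a_j,b_j]$ whenever $c_j\ne0$, and $\mu_c$ would be positive on it. In particular, $c_1=c_2=0$ forces $c=0$, so $\dim\mathcal P=2$. Likewise $c$ has $r-1$ sign changes if $\deg\Psi<r$.

Both $\Psi(a_j)$ and $\Psi(b_j)$ are positive multiples of $c_j$. So a real member of degree $r$ has at least $r-2$ distinct positive roots of odd multiplicity, and hence $d(\Psi)\le1$. A nonzero real member of smaller degree has degree $r-1$, with one simple root in each gap $(b_j,a_{j+1})$, and hence $d(\Psi)=1$.

\emph{Base points.} Choose a real basis $\Psi_0,\Psi_1$ of $\mathcal P$ with degrees $r-1$ and $r$, and with coefficient vectors $c^0,c^1$. Let $p_j$ be the root of $\Psi_0$ in the $j$-th gap. The vectors $(\mathrm{av}_l\,t^k)_{l=1}^r$ for $0\le k\le r-2$ are independent, because a real polynomial with all averages zero has $r$ roots. They therefore span the hyperplane orthogonal to $c^0$.

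Since $\Psi_0(p_j)=0$, there is a real polynomial $q$ of degree at most $r-2$ with the same averages as $(p_j-t)^{-2}$. The two functions agree at some $t_l\in[a_l,b_l]$ for each $l$. If $q_*$ is the coefficient of $t^{r-2}$ in $q$, it follows that
\[
1-(t-p_j)^2q(t)=-q_*\prod_{l=1}^r(t-t_l).
\]
Setting $t=p_j$ shows that $q_*$ is nonzero, of sign $(-1)^{r-j+1}$. Now
\[
\Psi_1(p_j)=N(p_j)\,q_*\,\mu_{c^1}(t^{r-2}),\qquad N(p_j)>0 .
\]
So the values $\Psi_1(p_j)$ are nonzero and alternate in sign. In particular $\mathcal P$ has no base point.

\emph{Non-real members.} The rational function $h=\Psi_1/\Psi_0$ has degree $r$. Its residues at the $p_j$ all have the same sign, which we may take to be positive. Then $h'<0$ near each $p_j$. Also $h(a_l)=h(b_l)=c^1_l/c^0_l$, so $h'>0$ somewhere in $(a_l,b_l)$. Thus $h$ has at least two critical points in each of the $r-2$ intervals $(p_{l-1},p_l)$.

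Of its $2r-2$ critical points, counted with multiplicity, at most two are therefore non-real. If there are two, they are conjugate. For $\tau\notin\mathbb R$, it follows that $\Psi_1-\tau\Psi_0$ has at most one multiple root, and such a root is double. It has no root at $0$ or $\infty$, so again $d\le1$.
\end{proof}

\subsection{Smoothness and genus}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $C\subset\PP(\CC[x]_{\le r})=\PP^r$ be the scheme defined by the $r-1$ quadratic equations $\Psi\in\mathcal P$. The differential of $\psi\mapsto\Psi$ sends $\eta$ to $\eta(x)\psi(-x)+\psi(x)\eta(-x)$. Its kernel consists of the $\eta$ for which $\eta/\psi$ is odd.

Expand this odd function in partial fractions. Each pair $\pm x_0\ne0$ contributes $\min(\mathrm{ord}_{x_0}\psi,\mathrm{ord}_{-x_0}\psi)$ parameters. The points $0$ and $\infty$ contribute $\lceil m_0/2\rceil$ and $\lceil m_\infty/2\rceil$. At a point of $C$, the kernel thus has dimension at most $d(\Psi)\le1$.

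If the dimension is $1$, then $\psi(x)$ and $\psi(-x)$, viewed as binary forms of degree $r$, have a common root $x_0\in\PP^1$. The image of the differential is then the hyperplane of forms vanishing at $x_0^2$. By Lemma~\ref{lem:pencil}, it does not contain $\mathcal P$. In every case the differential is onto $\CC[X]_{\le r}/\mathcal P$. So $C$ is a smooth complete intersection curve. It is connected, hence irreducible, and adjunction gives $2g-2=2^{r-1}(r-3)$.

It remains to identify $C$ with $S$. If $f_j^+=f_j^-=0$ at a point of $C$, then $\Psi$ has multiple roots at both $a_j$ and $b_j$, contrary to Lemma~\ref{lem:pencil}. So $f$ determines each line $U_j^+$, and we obtain a surjective morphism $C\to S$. Its fiber over $U$ is the linear space $\PP(U\cap F)$. This is a point, since $C$ is irreducible of positive genus. The curve $S$ is reduced \cite[Lemma 3.14]{GLP}, so the spaces $U\cap F$ form a line bundle on $S$, which defines the inverse morphism.
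\end{proof}

\section{Questions}\label{sec:questions}

\subsection{Other minuscule varieties}

The argument of Section~\ref{sec:exchange} makes sense in any ranked poset with unique rectification, provided the target $R$ has a notion of admissibility as in Section~\ref{sec:chains}. Does every straight shape in types $E_6$ and $E_7$ have such a target?

The choice of target matters already in type A. Take $\beta=(3,1)$ on five incomparable squares. The Knuth class $\{4123,1423,1243\}$ of $R$ gives $17$ doubles with both resolutions in the class. The class $\{3124,1324,1342\}$ gives only $16$. For the second class, the exchange rule therefore produces a permutation of the wrong sign.

\subsection{Smoothness}

Theorem~\ref{thm:genus} gives smooth Schubert curves of unbounded genus, but its proof relies on the pencil $\mathcal P$, which is special to a one-row $\beta$. We do not know whether a Schubert curve, in either type, can have a non-real singular point.

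\end{document}
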